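# Standing waves with prescribed mass for the dipolar Gross–Pitaevskii equation with quantum fluctuations: metastable droplets and the second branch

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study standing waves with prescribed mass for the three-dimensional dipolar Gross–Pitaevskii equation with a repulsive Lee–Huang–Yang or three-body term, the standard model of self-bound dipolar droplets. Global minimizers of the energy are known to exist above a binding mass $a_*$. We find a threshold $a_c<a_*$ such that every mass $a>a_c$ carries two positive solutions: a local minimizer and a mountain pass solution of positive energy. More generally, every positive mountain pass level on the mass sphere is attained. The proof uses neither symmetry nor a minimax theorem. We minimize directly on the ridge between two wells, and we exclude splitting by a strict energy inequality that comes from the dipolar attraction. In the Sobolev subcritical case the set of local minimizers is orbitally stable, and the second solution is orbitally unstable for large mass.

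## 1 Introduction

We consider the Cauchy problem for the extended Gross–Pitaevskii equation
$$
i\partial_t\psi=-\Delta\psi+g_1|\psi|^2\psi+g_2(K*|\psi|^2)\psi+|\psi|^{q-2}\psi,\qquad \psi(0)=\psi_0\in H^1(\mathbb R^3),\tag{1.1}
$$
where $K(x)=(x_1^2+x_2^2-2x_3^2)/|x|^5$ is the dipolar kernel. The exponent $q=5$ gives the Lee–Huang–Yang correction, and $q=6$ a three-body repulsion. The equation describes the self-bound droplets predicted in [4] and observed in [21]. For its well-posedness see [8, 19].

Put $\Phi_u=g_1|u|^2+g_2K*|u|^2$. A standing wave $\psi=e^{i\lambda t}u$ satisfies
$$
-\Delta u+\lambda u+\Phi_uu+|u|^{q-2}u=0\quad\text{in }\mathbb R^3.\tag{1.2}
$$
The number of atoms is conserved, so we prescribe $a>0$ and look for $(\lambda,u)\in\mathbb R\times H^1(\mathbb R^3)$ such that
$$
u\text{ solves (1.2)},\qquad \int_{\mathbb R^3}|u|^2dx=a.\tag{1.3}
$$
With the notation
$$
M(u)=\|u\|_2^2,\quad A(u)=\|\nabla u\|_2^2,\quad B(u)=\int\Phi_u|u|^2,\quad L(u)=\|u\|_q^q,
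$$
the solutions of (1.3) are the critical points of
$$
E=\tfrac12A+\tfrac14B+\tfrac1qL\qquad\text{on}\qquad S_a=\{u\in H^1(\mathbb R^3;\mathbb C):M(u)=a\}.
$$
Our standing assumption is
$$
4<q\le6,\qquad g_2\neq0,\qquad \min\Big\{g_1-\tfrac{4\pi}3g_2,\ g_1+\tfrac{8\pi}3g_2\Big\}<0.\tag{H}
$$
If the last inequality fails, then $B\ge0$ and (1.3) has no solution.

Let $u_s=s^{3/2}u(s\,\cdot)$ and $\kappa=\frac32(q-2)>3$. The fibering map is
$$
\phi_u(s)=E(u_s)=\frac{s^2}2A(u)+\frac{s^3}4B(u)+\frac{s^\kappa}qL(u).
$$
Every solution lies in the Pohozaev set $\mathcal P_a=\{u\in S_a:Q(u)=0\}$, where $Q(u)=\phi_u'(1)$. We split $\mathcal P_a$ into $\mathcal P_a^+$, $\mathcal P_a^0$, $\mathcal P_a^-$ according to the sign of $\phi_u''(1)$. Earlier work falls into three cases.

*Case (i): the last term of (1.1) is absent or attractive.* A fiber has at most one critical point, which is a global maximum. Ground states were constructed in [2, 5, 20].

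*Case (ii): the last term is repulsive and $g_2=0$.* A fiber may have a local maximum followed by a local minimum. The problem is rotation invariant, and one can work with radial functions. Killip, Oh, Pocovnicu and Visan [17] analyzed the cubic–quintic solitons. Jeanjean and Lu [16] obtained solutions of positive energy. Recently Cingolani, Gallo and Tanaka [10] found two positive radial solutions for every mass above a threshold, for general local nonlinearities.

*Case (iii): the last term is repulsive and $g_2\ne0$.* This is the droplet model. Luo and Stylianou [19] and, for $q=5$, Triay [23] proved that $E|_{S_a}$ has a global minimizer above the binding mass
$$
a_*=\sup\{a>0:\inf\nolimits_{S_a}E\ge0\},
$$
and that it has none below; see also [15]. The computations in [4] predict metastable droplets of positive energy for smaller masses. To our knowledge, neither these droplets nor a second solution, which would realize the energy barrier between a droplet and the expanding gas, has been constructed for any mass.

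The obstacle in Case (iii) is compactness. There is no radial reduction, and cylindrical symmetry leaves the translations along the axis. The Palais–Smale condition fails at every positive level, as spreading wave packets $e^{i\xi\cdot x}u_s$ show. Moreover $\mathcal P_a^0\neq\emptyset$ whenever $\mathcal P_a\ne\emptyset$, because multiplying $u$ by $e^{ikx_1}$ and increasing $k$ makes the two critical points of $\phi_u$ merge. The aim of this paper is to obtain both solutions in Case (iii).

**Definition 1.1.** A *least action solution* is a nontrivial solution of (1.2) that minimizes $I_\lambda=E+\frac\lambda2M$ among the nontrivial solutions with the same $\lambda$. We set
$$
a_c=\inf\{M(u):u\text{ is a least action solution for some }\lambda\}.
$$

### 1.1 Main results

We begin with the local minimizers. Let $\theta_q=(2/3)^{3/2}\big(\frac{q-2}2\big)^{1/(q-4)}$, so that $\theta_5=\sqrt{2/3}$ and $\theta_6=4/(3\sqrt3)$.

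**Theorem 1.2.** *Assume (H).*

(i) *We have $0<\theta_qa_*\le a_c<a_*<\infty$. Problem (1.3) has no solution if $a<\theta_qa_*$, and it has a positive solution if $a=a_c$.*

(ii) *For every $a>a_c$, problem (1.3) has a positive solution $u_a^+$ which is a least action solution and a local minimizer of $E|_{S_a}$. If $a<a_*$, then $E(u_a^+)>0$. If $a\ge a_*$, then $u_a^+$ is a global minimizer.*

The proof follows the least action level as a function of $\lambda$, as is done for local equations in [10, 11]. The constant $\theta_6$ appears in [17] for $g_2=0$.

Our main result concerns the second solution. Let $C_*=\sup_{u\neq0}\big(-B(u)\big)A(u)^{-3/2}M(u)^{-1/2}$.

**Theorem 1.3.** *Assume (H). For every $a>a_c$, problem (1.3) has a second positive solution $u_a^-$, and*
$$
E(u_a^-)>\max\{0,E(u_a^+)\}.
$$
*For large $a$, the solution $u_a^-$ can be chosen to minimize $E$ on $\mathcal P_a^-$, and $aE(u_a^-)\to 8/(27C_*^2)$ as $a\to\infty$.*

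It follows from a statement about arbitrary barriers. Given nonempty sets $\mathcal D_0,\mathcal D_1\subset S_a$, let
$$
\beta=\inf_\gamma\max_{t\in[0,1]}E(\gamma(t)),
$$
where $\gamma$ runs over the paths in $S_a$ from $\mathcal D_0$ to $\mathcal D_1$. Put $E^\beta=\{u\in S_a:E(u)<\beta\}$. Let $\mathcal W_0$ be the union of the path components of $E^\beta$ that meet $\mathcal D_0$, and let $\mathcal W_1=E^\beta\setminus\mathcal W_0$. The *ridge* is
$$
\mathcal R=\{u\in S_a:\operatorname{dist}_{H^1}(u,\mathcal W_0)=\operatorname{dist}_{H^1}(u,\mathcal W_1)\}.
$$

**Theorem 1.4.** *Assume (H), let $a>0$, and suppose that $\beta>\max\{0,\sup_{\mathcal D_0\cup\mathcal D_1}E\}$. Then $\inf_{\mathcal R}E=\beta$. Up to a subsequence and translations, every minimizing sequence for $E$ on $\mathcal R$ converges in $H^1$ to a solution of (1.3). If $\mathcal D_0$ and $\mathcal D_1$ are stable under $u\mapsto|u|$, one of the minimizers is positive.*

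The formulation as a direct minimization follows Sun, Yao and Zhang [22], who treated a biharmonic equation. They minimize directly on $\mathcal P_a^-$ in the whole space. If a minimizing sequence splits, they slide the pieces along their fibers and contradict a strict inequality between the saddle level and the energies of the pieces.

Our argument differs in two main respects. First, $\mathcal P_a^-$ has a degenerate boundary, so we replace it by $\mathcal R$. Second, we dilate the pieces in opposite senses, so that they exchange mass. The energy is strictly concave along this exchange. If the pieces $U_j$ are lined up in a direction where the dipolar force is attractive, we obtain the inequality
$$
\max_{\text{exchange path}}E<\sum_jE(U_j).
$$
Thus a split configuration can always be bypassed at lower energy, and it cannot separate two wells.

Separating sets and the local connectedness of sublevel sets go back to [12, 14]. Attraction between distant bumps lowers a minimax level in [3], and multipolar attraction is used to avoid dissociation along molecular reaction paths in [1].

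Our last result is dynamical. A set is *orbitally stable* if solutions of (1.1) that start sufficiently close to it in $H^1$ stay arbitrarily close to it for all times. A standing wave is *orbitally unstable* if its orbit under phases and translations is not orbitally stable.

**Theorem 1.5.** *Assume (H), $q<6$ and $a>a_c$.*

(i) *The solution $u_a^+$ belongs to an orbitally stable set of local minimizers, which is compact up to translations.*

(ii) *Let $\lambda$ be the frequency of $u_a^-$. If $I_\lambda''(u_a^-)[f,f]<0$ for some real $f\in H^1$ with $\int u_a^-f=0$, then $u_a^-$ is orbitally unstable. This is the case for all large $a$.*

**Remark 1.6.** We do not decide whether solutions exist for $\theta_qa_*\le a<a_c$. For $q=5$ this window is contained in $(0.81a_*,a_*)$. Nor do we prove that the condition in Theorem 1.5 (ii) holds for every $a>a_c$.

Section 2 collects the tools. Theorem 1.2 is proved in Section 3, Theorems 1.3 and 1.4 in Section 4, and Theorem 1.5 in Section 5.

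## 2 Preliminary results

We assume (H) throughout. We write $\langle u,v\rangle=\operatorname{Re}\int u\bar v$, measure distances in $H^1$, and do not relabel subsequences.

Convolution with $K$ is the Fourier multiplier $4\pi\xi_3^2/|\xi|^2-4\pi/3$, and it is bounded on $L^r$ for $1<r<\infty$ [8]. By (H), the symbol $g_1+g_2\widehat K$ is negative on the plane $\xi_3=0$ or on the $\xi_3$-axis. Hence $B<0$ for a sufficiently elongated or flattened Gaussian. The Gagliardo–Nirenberg inequality gives
$$
|B(u)|\le C\|u\|_4^4\le CM^{1/2}A^{3/2},\qquad L(u)\le CM^{(6-q)/4}A^{\kappa/2}.\tag{2.1}
$$
In particular $0<C_*<\infty$. Since $q>4$, there is $C_0>0$ with
$$
\tfrac14B+\tfrac1qL\ge-C_0M,\tag{2.2}
$$
so the sublevel sets of $E$ in $S_a$ are bounded.

If $u_n\rightharpoonup u$ in $H^1$, then $E'(u_n)\to E'(u)$ in the sense of distributions, and
$$
F(u_n)=F(u)+F(u_n-u)+o(1)\qquad\text{for }F=M,A,B,L.\tag{2.3}
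$$
For $L$ this is the Brezis–Lieb lemma [6]. For $B$ it holds because $\bar u(u_n-u)\to0$ and $|u_n-u|^2\rightharpoonup0$ in $L^2$. We also use Lions' lemma [18]: a bounded sequence in $H^1$ that does not tend to $0$ in $L^4$ has, up to a subsequence and translations, a nonzero weak limit.

For fixed $a$ and $v\neq0$, put
$$
\Pi v=\sqrt a\,v/\|v\|_2,\qquad J(v)=E(\Pi v).
$$
As $q>4$, the functional $J$ is of class $C^3$. Its derivatives up to order three are bounded on every set $\{\|v\|_{H^1}\le C,\ \|v\|_2\ge1/C\}$. Finally, let
$$
V_\lambda=-\tfrac14B-\tfrac1qL-\tfrac\lambda2M,\qquad\text{so that}\qquad I_\lambda=\tfrac12A-V_\lambda .
$$

**Lemma 2.1.** *Let $u\in H^1\setminus\{0\}$ solve (1.2) for some $\lambda\in\mathbb R$.*

(i) *We have $u\in H^2$ and*
$$
A(u)=6V_\lambda(u),\qquad Q(u)=0,\qquad 3\lambda M(u)=A(u)+\tfrac{3(q-4)}qL(u).\tag{2.4}
$$
*In particular $\lambda>0$. If $u\ge0$, then $u>0$.*

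(ii) *We have $e^{\delta|x|}u\in H^1$ for some $\delta>0$, and $x\cdot\nabla u\in H^1$.*

**Proof.** (i) Since $\Phi_u\in L^2\cap L^3$, we have $\Phi_uu\in L^2$. Kato's inequality gives $(1-\Delta)|u|\le(1+|\lambda|+|\Phi_u|)|u|\in L^2$. Hence $u\in L^\infty$, and then $u\in H^2$. Positivity follows from Harnack's inequality.

Let $\rho=|u|^2\in H^1$ and $w=\partial_3(-\Delta)^{-1}\rho$. Then $\nabla w\in H^1$ and
$$
-\Delta w=\partial_3\rho,\qquad \int|\nabla w|^2=-\int\rho\,\partial_3w,\qquad K*\rho=-\tfrac{4\pi}3\rho-4\pi\partial_3w .
$$
Let $X=\chi(x/R)x$, where $\chi\in C_c^\infty$ equals $1$ near $0$. We use the identity
$$
\partial_3w\,\partial_j\rho-\partial_jw\,\partial_3\rho=\partial_j(\rho\partial_3w)-\partial_3(\rho\partial_jw).
$$
As $R\to\infty$, it gives
$$
\begin{aligned}
\int\partial_3w\,X\cdot\nabla\rho&=-\int\Delta w\,X\cdot\nabla w-\int\rho\,(\operatorname{div}X\,\partial_3w-\partial_3X\cdot\nabla w)\\
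&\to-\tfrac12\int|\nabla w|^2-2\int\rho\,\partial_3w=-\tfrac32\int\rho\,\partial_3w .
\end{aligned}
$$
Also $\int\rho\,X\cdot\nabla\rho\to-\frac32\int\rho^2$. Therefore $\int\Phi_uX\cdot\nabla\rho\to-\frac32B(u)$. Testing (1.2) with $X\cdot\nabla u$ now yields
$$
\tfrac12A+\tfrac32\lambda M+\tfrac34B+\tfrac3qL=0,
$$
which is the first identity in (2.4). The other two follow by combining it with $A+\lambda M+B+L=0$.

(ii) Let $\delta^2=\lambda/2$, $\omega=\delta\min\{|x|,n\}$ and $v=e^\omega u$. Testing (1.2) with $e^{2\omega}u$ gives, for every $R>0$,
$$
\|\nabla v\|_2^2+\tfrac\lambda2\|v\|_2^2\le C_R+\|\Phi_u\|_{L^2(|x|>R)}\|v\|_4^2 ,
$$
with $C_R$ independent of $n$. For large $R$ the last term is absorbed, and $n\to\infty$ gives $e^{\delta|x|}u\in H^1$. By the equation, $\Delta(x_ju)=x_j\Delta u+2\partial_ju\in L^2$. Thus $x_ju\in H^2$, and $x\cdot\nabla u\in H^1$. ∎

By (ii), the dilations of a solution form curves that are differentiable in $H^1$.

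For $y=(y^1,\dots,y^k)\in(\mathbb R^3)^k$ and functions $f_1,\dots,f_k$, we write
$$
f_y=\sum_jf_j(\cdot-y^j),\qquad d(y)=\min_{i\ne j}|y^i-y^j|.
$$

**Lemma 2.2.** *Suppose that $\sum_jM(f_j)=a$ and $\|e^{\delta|x|}f_j\|_{H^1}\le C_1$ for all $j$. Then, as $d(y)\to\infty$,*
$$
J(f_y)=\sum_jE(f_j)+\frac{g_2}4\sum_{i\ne j}M(f_i)M(f_j)K(y^i-y^j)+O(d(y)^{-4}),
$$
*uniformly over such families $(f_j)$.*

**Proof.** Let $d=d(y)$. Cutting each $f_j$ off to the ball of radius $d/4$ changes it by $O(e^{-\delta d/8})$ in $H^1$. So, up to exponentially small errors, the translated functions have disjoint supports, and all local terms are additive. The remaining terms are
$$
\frac{g_2}4\iint K(y^i-y^j+x-x')|f_i(x)|^2|f_j(x')|^2\,dx\,dx',\qquad i\ne j,
$$
with $|x-x'|\le d/2$. There the kernel differs from $K(y^i-y^j)$ by at most $Cd^{-4}(|x|+|x'|)$. ∎

## 3 The existence of local minimizers

For $\lambda>0$ define
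$$
G(\lambda)=\sup_{u\ne0}\frac{6\max\{V_\lambda(u),0\}}{A(u)^3}.
$$
By (2.1), $V_\lambda\le CM^{1/2}A^{3/2}-\frac\lambda2M\le C'A^3/\lambda$. So $G$ is finite. It is convex and nonincreasing, hence continuous. It is positive for small $\lambda$, as one sees from a small multiple of a function with $B<0$. By (2.2) it vanishes for $\lambda\ge2C_0$. Thus $\{G>0\}$ is a bounded interval $(0,\lambda^*)$. On this interval put $T=\frac13G^{-1/2}$. Then $T$ is continuous, and
$$
6V_\lambda(u)\le\frac{A(u)^3}{9T(\lambda)^2},\qquad T(\lambda)\ge c\sqrt\lambda,\qquad \lim_{\lambda\to\lambda^*}T(\lambda)=\infty .\tag{3.1}
$$
The following lemma adapts an argument of Brezis and Lieb [7].

**Lemma 3.1.** *Let $0<\lambda<\lambda^*$.*

(i) *If $A(u_n)\to3T(\lambda)$ and $6V_\lambda(u_n)\to3T(\lambda)$, then $u_n$ converges in $H^1$ up to a subsequence and translations.*

(ii) *The least action solutions of (1.2) are exactly the functions with $A(u)=6V_\lambda(u)=3T(\lambda)$. Their action is $T(\lambda)$, and one of them is positive.*

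**Proof.** (i) Write $T=T(\lambda)$. Since $V_\lambda(u_n)\to T/2>0$, (2.1) shows that $M(u_n)$ is bounded and that $u_n\not\to0$ in $L^4$. After translations, $u_n\rightharpoonup u\neq0$. Put $r_n=u_n-u$ and $\nu=A(u)/(3T)\in(0,1]$. By (2.3) and (3.1), we have $1\le\nu^3+(1-\nu)^3$, so $\nu=1$. Thus $A(r_n)\to0$, and by (2.1) also $B(r_n),L(r_n)\to0$. Then
$$
3T=6V_\lambda(u)-3\lambda M(r_n)+o(1)\le3T-3\lambda M(r_n)+o(1),
$$
so $M(r_n)\to0$.

(ii) The quotient defining $G$ is invariant under $u\mapsto u(\cdot/t)$. Hence a suitably dilated maximizing sequence satisfies the assumption of (i), and there is $u$ with $A=6V_\lambda=3T$. Any such $u$ maximizes $6V_\lambda-A^3/(9T^2)$, which gives $I_\lambda'(u)=0$ and $I_\lambda(u)=T$. Conversely, every nontrivial solution has $A=6V_\lambda$, so $I_\lambda=A/3\ge T$ by (3.1). Finally, $A(|u|)\le A(u)$ and (3.1) show that $|u|$ is a least action solution whenever $u$ is. It is positive by Lemma 2.1. ∎

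For $u\ne0$, let $\Lambda(u)$ be the unique real number with $A(u)=6V_{\Lambda(u)}(u)$, that is,
$$
\Lambda=-\frac{A+\frac32B+\frac6qL}{3M},\qquad E=\tfrac13A-\tfrac12\Lambda M .\tag{3.2}
$$
For a solution of (1.2), $\Lambda(u)=\lambda$. If $\Lambda(u)\le0$, then $E(u)>0$. If $\Lambda(u)>0$, then $\Lambda(u)<\lambda^*$, and (3.1) gives
$$
E(u)\ge h_{M(u)}(\Lambda(u)),\qquad\text{where }\ h_a(\lambda)=T(\lambda)-\tfrac12a\lambda .\tag{3.3}
$$
Next let $u$ be a least action solution with frequency $\lambda_0$. Inserting $u$ in (3.1) gives $T(\lambda)\le T(\lambda_0)\big(1-3(\lambda-\lambda_0)M(u)/A(u)\big)^{-1/2}$ for $\lambda$ near $\lambda_0$. Hence
$$
h_a(\lambda)\le h_a(\lambda_0)+\tfrac12(M(u)-a)(\lambda-\lambda_0)+O(|\lambda-\lambda_0|^2).\tag{3.4}
$$

**Lemma 3.2.** *Suppose that $m:=\inf_{(\lambda_1,\lambda^*)}h_a<h_a(\lambda_1)$ for some $\lambda_1\in(0,\lambda^*)$. Then*
$$
m=\min\{E(u):u\in S_a,\ \Lambda(u)>\lambda_1\},
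$$
*and the minimum is attained by a positive least action solution. Every sequence with $M(v_n)\to a$, $\Lambda(v_n)>\lambda_1$ and $E(v_n)\to m$ converges to a minimizer, up to a subsequence and translations.*

**Proof.** By (3.1), $h_a$ attains the value $m$ at some $\lambda_0\in(\lambda_1,\lambda^*)$. By (3.4), every least action solution with frequency $\lambda_0$ has mass $a$, and hence energy $m$. With (3.3) this proves the first assertion.

For the second, (3.3) shows that, along a subsequence, $\Lambda(v_n)$ tends to such a minimum point $\lambda_0$. By (3.2), $A(v_n)\to3T(\lambda_0)$, and $6V_{\lambda_0}(v_n)=A(v_n)+o(1)$. Lemma 3.1 (i) applies. ∎

**Proof of Theorem 1.2.** (i) By (3.1), the function $2T(\lambda)/\lambda$ attains a positive minimum $\tilde a$ at some $\lambda_*\in(0,\lambda^*)$. By (3.3), $E\geq0$ on $S_a$ for $a\le\tilde a$, and $E>0$ on $S_a$ for $a<\tilde a$. If $a>\tilde a$, then $h_a(\lambda_*)<0$, while $h_a>0$ near $0$. Lemma 3.2 then gives a point of $S_a$ with negative energy. Hence $a_*=\tilde a$.

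Fix a small $\lambda_1<\lambda_*$, so that $h_{a_*}(\lambda_1)>0=h_{a_*}(\lambda_*)$. The inequality $h_a(\lambda_1)>h_a(\lambda_*)$ persists for $a$ slightly less than $a_*$. Lemma 3.2 therefore gives $a_c<a_*$.

Let $u$ solve (1.3), and put $w=\theta_q^{-1/2}u_s$ with $s=\frac32\theta_q$. By the choice of $\theta_q$,
$$
E(w)=\frac{s^2}{2\theta_q}\Big(A(u)+\frac34B(u)+\frac\kappa qL(u)\Big)=\frac{s^2}{2\theta_q}Q(u)=0 .
$$
Thus $a/\theta_q=M(w)\ge a_*$.

Now take least action solutions $u_n$ with frequencies $\lambda_n$ and $M(u_n)\to a_c$. By (2.2) and (2.4),
$$
T(\lambda_n)\le2C_0M(u_n),\qquad c\sqrt{\lambda_n}\le T(\lambda_n)\le\lambda_nM(u_n).
$$
So $\lambda_n$ stays in a compact subset of $(0,\lambda^*)$. Lemma 3.1 gives a least action solution of mass $a_c$, and its modulus is a positive one.

(ii) For every $a>a_c$ there is $\lambda_1$ such that
$$
h_a>0\ \text{ on }(0,\lambda_1],\qquad m(a):=\inf_{(\lambda_1,\lambda^*)}h_a<h_a(\lambda_1).\tag{3.5}
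$$
Indeed, if $a\ge a_*$, any small $\lambda_1$ works, because $h_a(\lambda_*)\le0$. If $a<a_*$, then $h_a>0$ everywhere. In that case we take for $\lambda_1$ the frequency of a least action solution of mass $a_c$ and use (3.4).

Let $u_a^+$ be given by Lemma 3.2. It is a local minimizer because $\{\Lambda>\lambda_1\}$ is open. If $a<a_*$, then $m(a)>0$. If $a\ge a_*$, then $m(a)\le0$, whereas $E>0$ on $S_a\cap\{\Lambda\le\lambda_1\}$. So $u_a^+$ is then a global minimizer. ∎

## 4 The existence of the high-energy solution

Until the end of the proof of Theorem 1.4 we work under its assumptions. We write $v\sim w$ if $v$ and $w$ lie in the same path component of $E^\beta$. A *minimizing sequence* is a sequence $u_n\in\mathcal R$ with $E(u_n)\to\beta$. It is bounded by (2.2).

**Lemma 4.1.**

(i) *The set $\mathcal R$ is closed and invariant under phases and translations. Every path from $\mathcal D_0$ to $\mathcal D_1$ meets $\mathcal R$, and $\inf_{\mathcal R}E=\beta$.*

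(ii) *If $v_n,w_n\in S_a$ satisfy $v_n-w_n\to0$ and $\limsup E(v_n)<\beta$, then $v_n\sim w_n$ for large $n$.*

(iii) *If $u_n\in\mathcal R$ and $\operatorname{dist}(u_n,E^\beta)\to0$, then there are $v_n^0\in\mathcal W_0$ and $v_n^1\in\mathcal W_1$ with $v_n^i-u_n\to0$.*

**Proof.** The sets $\mathcal W_0$ and $\mathcal W_1$ are disjoint and open in $S_a$. They are invariant because the group of phases and translations is connected. By the definition of $\beta$, we have $\mathcal D_i\subset\mathcal W_i$. The continuous function $\operatorname{dist}(\cdot,\mathcal W_0)-\operatorname{dist}(\cdot,\mathcal W_1)$ is negative on $\mathcal W_0$ and positive on $\mathcal W_1$. Hence $E\ge\beta$ on $\mathcal R$, and every admissible path meets $\mathcal R$. This proves (i).

For (ii), the energy along $\Pi((1-t)v_n+tw_n)$ is $E(v_n)+o(1)$, uniformly in $t\in[0,1]$. For (iii), both distances in the definition of $\mathcal R$ equal $\operatorname{dist}(u_n,E^\beta)$. ∎

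**Lemma 4.2.** *Let $(u_n)$ be a minimizing sequence. Then $\liminf\|u_n\|_4>0$ and $J'(u_n)\to0$ in $H^{-1}$.*

**Proof.** Suppose that $u_n\to0$ in $L^4$ along a subsequence. Then $u_n\rightharpoonup0$ and $B(u_n)\to0$. Fix $\varphi\in S_a$ with $A(\varphi)<\beta$. For small $t>0$ we have $E(t\varphi)<t^2\beta$. By (2.3), the functions $w_n=\sqrt{1-t^2}\,u_n+t\varphi$ satisfy $M(w_n)\to a$ and
$$
\limsup J(w_n)\le(1-t^2)\beta+E(t\varphi)<\beta .
$$
Since $t$ is arbitrarily small, $\operatorname{dist}(u_n,E^\beta)\to0$.

Take $v_n^i$ from Lemma 4.1 (iii). Then $B(v_n^i)\to0$. Also $A(v_n^i)$ stays away from $0$, because $E(v_n^i)\to\beta>0$. So for large $n$ the fibering map of $v_n^i$ is increasing on $(0,1]$, and $v_n^i\sim(v_n^i)_{1/2}$. The two points $(v_n^0)_{1/2}$ and $(v_n^1)_{1/2}$ have energy at most $\beta/4+o(1)$, and their distance tends to $0$. By Lemma 4.1 (ii), $v_n^0\sim v_n^1$, a contradiction.

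Next suppose that $J'(u_n)\varphi_n\le-2c<0$ along a subsequence, with $\|\varphi_n\|_{H^1}=1$. Since $J''$ is bounded, there is $\tau>0$ such that
$$
\frac d{dt}J(v+t\varphi_n)\le-c\qquad\text{for }\|v-u_n\|_{H^1}\le\tau,\quad 0\le t\le\tau .
$$
Taking $v=u_n$ shows that $\operatorname{dist}(u_n,E^\beta)\to0$. Taking $v=v_n^i$ shows that $v_n^i\sim\Pi(v_n^i+\tau\varphi_n)$, and that these points have energy less than $\beta-c\tau$. Lemma 4.1 (ii) again gives $v_n^0\sim v_n^1$, a contradiction. ∎

The next lemma says that a direction of strict concavity at the bottom of the ridge leads into both wells.

**Lemma 4.3.** *Let $(u_n)$ be a minimizing sequence, let $(\varphi_n)$ be bounded in $H^1$, and let $\tau>0$. Suppose that $\|u_n+t\varphi_n\|_2\ge c>0$ and $J(u_n+t\varphi_n)\to e(t)$ uniformly for $|t|\le\tau$, where*
$$
e\in C^2[-\tau,\tau],\qquad e'(0)=0,\qquad e''<0.\tag{4.1}
$$
*Then, for large $n$, one of the points $\Pi(u_n\pm\tau\varphi_n)$ lies in $\mathcal W_0$ and the other lies in $\mathcal W_1$.*

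**Proof.** We have $e(0)=\beta$ and $e(t)<\beta$ for $t\ne0$. Hence $\operatorname{dist}(u_n,E^\beta)\to0$, and Lemma 4.1 (iii) provides $v_n^i$. The functions $t\mapsto J(v_n^i+t\varphi_n)$ converge uniformly to $e$ and are bounded in $C^3$. They therefore converge in $C^2$, and they are concave for large $n$.

A concave function attains its maximum over at least one of the intervals $[-\tau,0]$ and $[0,\tau]$ at $t=0$. Since $E(v_n^i)<\beta$, for a suitable sign depending on $i$ and $n$ we get
$$
v_n^i\sim\Pi(v_n^i\pm\tau\varphi_n)\sim\Pi(u_n\pm\tau\varphi_n).
$$
The second relation comes from Lemma 4.1 (ii), because $e(\pm\tau)<\beta$. ∎

We now prove the energy inequality for split configurations.

**Lemma 4.4.** *Let $k\ge2$, and let $U_1,\dots,U_k$ be nontrivial solutions of (1.2) with the same $\lambda$. Suppose that $\sum_jM(U_j)=a$ and $\sum_jE(U_j)=\beta$. Then there are $\varphi_1,\dots,\varphi_k\in C_c^\infty$, numbers $\tau,R_0>0$ and a function $e$ satisfying (4.1), with the following properties.*

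(i) *As $d(y)\to\infty$, $J(U_y+t\varphi_y)\to e(t)$ uniformly for $|t|\le\tau$.*

(ii) *There is $z$ with $d(z)\ge R_0$ and*
$$
\max_{|t|\le\tau}J(U_z+t\varphi_z)<\sum_jE(U_j).\tag{4.2}
$$

(iii) *All the points $\Pi(U_y\pm\tau\varphi_y)$ with $d(y)\ge R_0$ lie in one path component of $E^\beta$.*

**Proof.** Let $Z_j=x\cdot\nabla U_j$, which belongs to $H^1$ by Lemma 2.1. By (2.4),
$$
I_\lambda(U_j(\cdot/t))=\Big(\frac t2-\frac{t^3}6\Big)A(U_j),\qquad M(U_j(\cdot/t))=t^3M(U_j).
$$
Since $I_\lambda'(U_j)=0$, expanding at $t=1$ gives
$$
I_\lambda''(U_j)[Z_j,Z_j]=-A(U_j),\qquad\langle U_j,Z_j\rangle=-\tfrac32M(U_j).
$$
Take $\varphi_1=M(U_2)Z_1$, $\varphi_2=-M(U_1)Z_2$, and $\varphi_j=0$ for $j\ge3$. Then
$$
\sum_j\langle U_j,\varphi_j\rangle=0,\qquad\sum_jI_\lambda''(U_j)[\varphi_j,\varphi_j]<0.\tag{4.3}
$$
By density we may replace the $\varphi_j$ by functions in $C_c^\infty$ that still satisfy (4.3).

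Let $f_j(t)=\nu(t)(U_j+t\varphi_j)$, where $\nu(t)>0$ is fixed by $\sum_jM(f_j(t))=a$. By (4.3), $\nu(0)=1$ and $\nu'(0)=0$. Put
$$
e(t)=\sum_jE(f_j(t))=\sum_jI_\lambda(f_j(t))-\tfrac12\lambda a .
$$
Then $e(0)=\beta$ and $e'(0)=0$, and $e''(0)$ is the second sum in (4.3). Choose $\tau>0$ so small that $e''<0$ and $M(f_j(t))\ge c>0$ on $[-\tau,\tau]$. By Lemmas 2.1 and 2.2, uniformly for $|t|\le\tau$,
$$
J(U_y+t\varphi_y)=e(t)+\frac{g_2}4\sum_{i\ne j}M(f_i(t))M(f_j(t))K(y^i-y^j)+O(d(y)^{-4}).\tag{4.4}
$$
This proves (i). Since $e(\pm\tau)<\beta$, it also provides $R_0$ such that $J(U_y\pm\tau\varphi_y)<\beta$ whenever $d(y)\ge R_0$.

Let $\mathbf n=(0,0,1)$ if $g_2>0$, and $\mathbf n=(1,0,0)$ if $g_2<0$. In both cases $g_2K(\mathbf n)<0$. For $z^j=jR\,\mathbf n$, every term of the sum in (4.4) is attractive. Hence, for large $R\ge R_0$,
$$
J(U_z+t\varphi_z)\le\beta-c'R^{-3}+CR^{-4}<\beta\qquad\text{for }|t|\le\tau .
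$$
This is (ii).

The set $\{y:d(y)\ge R_0\}$ is path connected. Indeed, one can dilate a configuration by a large factor, move it along a dilated path of configurations of distinct points, and contract it again. So $\Pi(U_y+\tau\varphi_y)\sim\Pi(U_z+\tau\varphi_z)$, and likewise with $-\tau$. The two points over $z$ are joined in $E^\beta$ by (4.2). This proves (iii). ∎

**Proof of Theorem 1.4.** Let $(u_n)$ be a minimizing sequence. By Lemma 4.2,
$$
E'(u_n)+\lambda_nu_n\to0\ \text{ in }H^{-1},\qquad\lambda_n=-E'(u_n)u_n/a .
$$
We may assume that $\lambda_n\to\lambda$. Every weak limit of translates of $u_n$ then solves (1.2).

By Lemma 4.2 and Lions' lemma, $u_n(\cdot+y_n^1)\rightharpoonup U_1\ne0$ for some points $y_n^1$. In particular $\lambda>0$ by Lemma 2.1. Suppose that $U_1,\dots,U_l$ have been found, with mutually diverging centers $y_n^j$, and put
$$
r_n=u_n-\sum_{j\le l}U_j(\cdot-y_n^j).
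$$
If $r_n\not\to0$ in $L^4$, Lions' lemma gives $r_n(\cdot+y_n^{l+1})\rightharpoonup U_{l+1}\ne0$. Since $r_n(\cdot+y_n^j)\rightharpoonup0$ for $j\le l$, the new centers diverge from the old ones. So $U_{l+1}$ is also the weak limit of $u_n(\cdot+y_n^{l+1})$, and it solves (1.2).

By (2.3), at each stage
$$
F(u_n)=\sum_jF(U_j)+F(r_n)+o(1),\qquad F=M,A,B,L.\tag{4.5}
$$
Every $U_j$ has mass at least $\theta_qa_*$. The process therefore stops after $k\ge1$ steps, with $r_n\to0$ in $L^4$. The functional $A+\lambda M+B+L$ vanishes at each $U_j$ and tends to $0$ along $u_n$. As $B(r_n)\to0$ and $\lambda>0$, (4.5) gives $r_n\to0$ in $H^1$. Consequently $\sum_jM(U_j)=a$ and $\sum_jE(U_j)=\beta$.

Suppose that $k\ge2$, and take $\varphi_j$ and $\tau$ from Lemma 4.4. Since $u_n-U_{y_n}\to0$, Lemma 4.3 applies with $\varphi_n=\varphi_{y_n}$. It places one of the points $\Pi(u_n\pm\tau\varphi_{y_n})$ in $\mathcal W_0$ and the other in $\mathcal W_1$. But Lemma 4.1 (ii) and Lemma 4.4 (iii) give, for large $n$,
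$$
\Pi(u_n+\tau\varphi_{y_n})\sim\Pi(U_{y_n}+\tau\varphi_{y_n})\sim\Pi(U_{y_n}-\tau\varphi_{y_n})\sim\Pi(u_n-\tau\varphi_{y_n}).
$$
This is a contradiction. Hence $k=1$, and $u_n(\cdot+y_n^1)\to U_1\in\mathcal R$ in $H^1$.

Finally, the map $u\mapsto|u|$ is continuous in $H^1$ and does not increase $E$. If it preserves $\mathcal D_0$ and $\mathcal D_1$, there are almost optimal paths consisting of nonnegative functions. Their intersections with $\mathcal R$ provide a nonnegative minimizing sequence. Its limit is positive by Lemma 2.1. ∎

**Proof of Theorem 1.3.** *Step 1: existence.* Let $a>a_c$, take $\lambda_1$ as in (3.5), and put $\beta_0=8/(27C_*^2)$. Define
$$
\mathcal D_0=\{u\in S_a:A(u)\le\eta\},\qquad\mathcal D_1=\{u\in S_a:\Lambda(u)>\lambda_1,\ E(u)\le\max\{0,m(a)\}\}.
$$
By (2.1) we can choose $\eta\in(0,\beta_0/a)$ so small that $\Lambda<\lambda_1$, $E\le\frac12h_a(\lambda_1)$ and $Q>0$ on $\mathcal D_0$. Both sets are nonempty. They are stable under $u\mapsto|u|$, since $\Lambda(|u|)\ge\Lambda(u)$.

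Every path from $\mathcal D_0$ to $\mathcal D_1$ meets $\{\Lambda=\lambda_1\}$. By (3.3) and (3.5),
$$
\beta\ge h_a(\lambda_1)>\max\{0,m(a),\sup\nolimits_{\mathcal D_0}E\}.
$$
Theorem 1.4 gives a positive solution $u_a^-\in\mathcal R$ with energy $\beta>\max\{0,E(u_a^+)\}$.

*Step 2: an upper bound for large mass.* For $a\ge a_*$ we have $\mathcal D_1=\{u\in S_a:E(u)\le0\}$. Let $v\in S_1$ satisfy $B(v)<0$, and put $w=a^{-1}v(\cdot/a)\in S_a$. Then
$$
a\,\phi_w(s)=\frac{s^2}2A(v)+\frac{s^3}4B(v)+a^{4-q}\frac{s^\kappa}qL(v).
$$
The sum of the first two terms has maximum $8A(v)^3/(27B(v)^2)$ and is negative for large $s$. Using the fiber of $w$ as a path and optimizing in $v$, we obtain $\limsup_{a\to\infty}a\beta\le\beta_0$. From now on $a$ is large, so that $\beta<2\beta_0/a$.

*Step 3: the level equals $\inf_{\mathcal P_a^-}E$.* For all $u$,
$$
E=\tfrac13Q+\tfrac16A-\tfrac{\kappa-3}{3q}L,\qquad\phi_u''(1)=2Q-A+\tfrac{\kappa(\kappa-3)}qL.\tag{4.6}
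$$
On $\mathcal O_a=\{u\in S_a:A(u)\le144\beta_0/a\}$, inequality (2.1) gives $L\le Ca^{4-q}A$. So $L/A$ is uniformly small there, and $\mathcal P_a\cap\mathcal O_a\subset\mathcal P_a^-$.

Consider an admissible path on which $E<2\beta_0/a$. As long as it stays in $\mathcal O_a\cap\{Q\ge0\}$, we have $E\ge A/8>0$, hence $A<16\beta_0/a$. Since the path ends in $\{E\le0\}$, it must meet $\mathcal P_a\cap\mathcal O_a$. Thus $\beta\ge\inf_{\mathcal P_a^-}E$.

Conversely, let $v\in\mathcal P_a^-$ satisfy $E(v)<2\beta_0/a$. By (4.6), $E(v)>(\frac16-\frac1{3\kappa})A(v)>A(v)/18$. So $v_s\in\mathcal O_a$ for $0<s\le2$. Since $Q(v)=0$,
$$
\phi_v'(s)=s(1-s)A(v)+\frac\kappa q(s^{\kappa-1}-s^2)L(v).
$$
On $(0,2]$ we have $|s^{\kappa-1}-s^2|\le Cs|1-s|$. Hence $\phi_v'$ has the sign of $1-s$ there, and $\phi_v(2)=-\frac23A(v)+O(L(v))<0$. For small $s_0$, the path $s\mapsto|v_s|$, $s_0\le s\le2$, is therefore admissible. It lies in $\mathcal O_a$, and its energy is at most $E(v)$. This proves $\beta=\inf_{\mathcal P_a^-}E$.

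These paths also provide a nonnegative minimizing sequence in $\mathcal R\cap\mathcal O_a$. We take its limit as $u_a^-$, so that $u_a^-\in\mathcal P_a\cap\mathcal O_a\subset\mathcal P_a^-$. For this solution, $A\le-\frac34B\le\frac34C_*a^{1/2}A^{3/2}$, that is, $A\ge6\beta_0/a$. By (4.6), $\liminf_{a\to\infty}a\beta\ge\beta_0$. ∎

## 5 The dynamical behavior

Let $q<6$. By [19], for every $\psi_0\in H^1$ problem (1.1) has a unique solution $\psi\in C(\mathbb R;H^1)\cap C^1(\mathbb R;H^{-1})$, and this solution conserves $M$ and $E$.

**Proof of Theorem 1.5 (i).** We use the argument of Cazenave and Lions [9]. Let
$$
\mathcal M_a=\{u\in S_a:\Lambda(u)>\lambda_1,\ E(u)=m(a)\}.
$$
By Lemma 3.2, this set is compact up to translations. Suppose that there are solutions $\psi_n$ and times $t_n$ with $\operatorname{dist}(\psi_n(0),\mathcal M_a)\to0$ and $\operatorname{dist}(\psi_n(t_n),\mathcal M_a)\ge\varepsilon>0$. Then $M(\psi_n)\to a$ and $E(\psi_n)\to m(a)$. For large $n$ we have
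$$
\Lambda(\psi_n(0))>\lambda_1,\qquad E(\psi_n)<h_{M(\psi_n)}(\lambda_1).
$$
By (3.3) and continuity, $\Lambda(\psi_n(t))>\lambda_1$ for all $t$. Lemma 3.2, applied to $\psi_n(t_n)$, gives a contradiction. ∎

**Proof of Theorem 1.5 (ii).** We use the Lyapunov functional of Grillakis, Shatah and Strauss [13], with the ridge in place of their spectral assumptions. Write $u=u_a^-$.

The function $e(t)=J(u+tf)$ satisfies $e'(0)=0$ and $e''(0)=I_\lambda''(u)[f,f]<0$. Fix $\tau>0$ such that (4.1) holds. By Lemma 4.3, applied to constant sequences, one of the points $\Pi(u\pm\tau f)$ lies in $\mathcal W_0$ and the other in $\mathcal W_1$.

These sets are open. So if $(v,Y)\in S_a\times H^1$ is close to $(u,f)$, the curve $\Pi(v+tY)$, $|t|\le\tau$, joins $\mathcal W_0$ to $\mathcal W_1$, and the energy is concave along it. Its maximum is at least $\beta$. Therefore
$$
\beta\le E(v)+\tau|J'(v)Y|.\tag{5.1}
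$$
The same holds near $(\sigma u,\sigma f)$ for every $\sigma$ in the group of phases and translations.

Let $\mathcal N_\varepsilon$ be the $\varepsilon$-neighborhood of the orbit of $u$. The functions $iu,\partial_1u,\partial_2u,\partial_3u$ belong to $H^1$ and are linearly independent. For small $\varepsilon$, the implicit function theorem gives an equivariant $C^1$ map $v\mapsto\sigma(v)$ on $\mathcal N_\varepsilon$ such that $\sigma(u)$ is the identity and
$$
\langle v,\sigma(v)\xi\rangle=0\qquad\text{for }\xi\in\{iu,\partial_1u,\partial_2u,\partial_3u\}.
$$
The $L^2$-gradients of the coordinates of $\sigma$ are linear combinations of the four functions $\sigma(v)\xi$, with continuous coefficients. Define
$$
H(v)=\langle iv,\sigma(v)f\rangle,\qquad Y(v)=i\nabla H(v),
$$
where $\nabla$ denotes the $L^2$-gradient. Then $H$ is bounded and invariant, and $Y:\mathcal N_\varepsilon\to H^1$ is continuous and equivariant.

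Since $\langle iu,if\rangle=0$ and $\langle iu,\partial_jf\rangle=0$, we have $Y(u)=f$. Phase invariance of $H$ gives $\langle Y(v),v\rangle=0$, so $J'(v)Y(v)=E'(v)Y(v)$ on $S_a$. After decreasing $\varepsilon$, inequality (5.1) holds with $Y=Y(v)$ for all $v\in S_a\cap\mathcal N_\varepsilon$.

Take $\psi_0=\Pi(u+\delta f)$ with $\delta\ne0$ arbitrarily small, so that $E(\psi_0)<\beta$. Suppose that $\psi(t)\in\mathcal N_\varepsilon$ for all $t\ge0$. Since $\partial_t\psi=-iE'(\psi)$, we obtain
$$
\frac d{dt}H(\psi)=E'(\psi)Y(\psi),\qquad\Big|\frac d{dt}H(\psi)\Big|\ge\frac{\beta-E(\psi_0)}\tau>0 .
$$
The derivative is continuous, so it has a fixed sign. Then $H(\psi(t))$ is unbounded, a contradiction. Hence $u$ is orbitally unstable.

For large $a$, take $f=\partial_su_s|_{s=1}=\frac32u+x\cdot\nabla u$. This function is real and orthogonal to $u$, and it belongs to $H^1$ by Lemma 2.1. By Theorem 1.3, $I_\lambda''(u)[f,f]=\phi_u''(1)<0$. ∎
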